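\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\dpt}{\operatorname{dpt}}
\newcommand{\D}{\Delta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Completeness of rational blowdown graphs]{Completeness of rational blowdown graphs for symplectic fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhupal and Ozbagci arranged the minimal symplectic fillings of the canonical contact structure on a lens space into a directed graph whose edges are realized by symplectic rational blowdowns. We prove the converse: every symplectic rational blowdown of a minimal filling, along any plumbing graph, is an edge. We extend both statements to all tight contact structures on lens spaces, and we deduce their conjectured formula for the rational blowdown depth. We also determine which fillings are related by one rational blowdown when ordinary blowups are allowed. For the canonical contact structure, a single rational blowdown then suffices to reach any minimal filling from the minimal resolution.
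\end{abstract}

\maketitle

\section{Introduction}

Let $p>q\geq 1$ be coprime integers, with Hirzebruch--Jung expansions $\frac pq=[a_1,\ldots,a_r]$ and $\frac{p}{p-q}=[b_1,\ldots,b_k]$, and let $\xi_{can}$ be the canonical contact structure on the lens space $L(p,q)$. Lisca \cite{l} showed that the minimal symplectic fillings of $(L(p,q),\xi_{can})$ are, up to diffeomorphism, certain manifolds $W_{p,q}(\bn)$ indexed by a set $\mathcal Z_k(\frac{p}{p-q})$ of $k$-tuples. Two different tuples give diffeomorphic manifolds exactly when $q^2\equiv 1 \pmod p$ and one is the reverse of the other. Diffeomorphic minimal fillings of $\xi_{can}$ are symplectic deformation equivalent \cite{bono}. The fillings of the other tight contact structures were classified up to diffeomorphism by Etnyre and Roy \cite{er} and by Christian and Li \cite{cl}. In particular, each minimal one is again diffeomorphic to some $W_{p,q}(\bn)$ \cite[Theorem 1.1]{er}. Throughout, fillings are strong and diffeomorphisms preserve orientation. We assume $k\geq 3$, since otherwise there is only one tuple.

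Following Stevens \cite{s}, each tuple $\bn$ corresponds to a triangulation $\D(\bn)$ of a convex polygon with vertices $V_\star,V_1,\ldots,V_k$. Building on \cite{bo1}, Bhupal and Ozbagci \cite[Theorem 1]{bo2} made these triangulations the vertices of a rooted directed graph $\G^{p,q}_k$, which we recall in Section~\ref{sec: tri}. The root is the minimal resolution, and each edge is realized by a symplectic rational blowdown along a linear plumbing graph. They showed that $W_{p,q}(\bn)$ can be reached from the minimal resolution by
$$\dpt(\bn)=\#\{\,i \mid 1<i<k,\ n_i=1\,\}$$
rational blowdowns. They conjectured that fewer never suffice \cite[Conjecture 6]{bo2}, and verified this for three fillings with $\dpt(\bn)\in\{2,3\}$. Their theorem leaves open whether there are symplectic rational blowdowns which the graph does not record. More recently, Fung \cite{f} determined the lens spaces whose minimal resolution admits at least one symplectic rational blowdown.

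Here we show that the graph records every symplectic rational blowdown, and we treat all tight contact structures at once. Each of them has the form $\xi_\e$ for a sequence of signs $\e=(\e_2,\ldots,\e_k)$, where $\xi_{can}$ corresponds to $(+,\ldots,+)$. The linear plumbing with weights $-a_1,\ldots,-a_r$ carries a Stein structure $X_\e$ which fills $\xi_\e$ (see Section~\ref{sec: type}). A \emph{run} of $\e$ is a maximal interval $[i,j]$ with $1\leq i<j\leq k$ and $\e_{i+1}=\cdots=\e_j$. A triangle is \emph{inner} if $V_\star$ is not one of its vertices, and it \emph{lies over} a run if the run contains the indices of its three vertices. Let $\G^{p,q}_k(\e)$ be the subgraph of $\G^{p,q}_k$ induced by the triangulations in which every inner triangle lies over a run. For $\xi_{can}$ this is the whole graph.

\begin{Thm}\label{thm: main}
To each minimal symplectic filling $W$ of $(L(p,q),\xi_\e)$ one can assign a vertex of $\G^{p,q}_k(\e)$, called its type, so that $X_\e$ has the type of the root and the following hold.
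\begin{enumerate}
\item If $W$ has type $\D(\bn)$, then $W$ is diffeomorphic to $W_{p,q}(\bn)$.
\item If $W'$ is a symplectic rational blowdown of $W$ along any connected plumbing graph, then $W'$ is minimal and there is a directed edge from the type of $W$ to the type of $W'$. The plumbing graph is linear, and its weights are determined by this edge.
\item Every vertex and every edge lies on a directed path starting at the root. Every such path is realized by a sequence of symplectic deformations and symplectic rational blowdowns starting from $X_\e$.
\end{enumerate}
\end{Thm}

\begin{Def}
The \emph{rational blowdown depth} of a minimal symplectic filling $W$ of $(L(p,q),\xi_\e)$ is the least number of successive symplectic rational blowdowns which turn $X_\e$ into a filling diffeomorphic to $W$. Before each step the filling may be replaced by a deformation equivalent one.
\end{Def}

\begin{Thm}\label{thm: depth}
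A minimal symplectic filling of $(L(p,q),\xi_\e)$ which is diffeomorphic to $W_{p,q}(\bn)$ has rational blowdown depth $\dpt(\bn)$. In particular, Conjecture 6 of \cite{bo2} is true.
\end{Thm}

The answer changes if we may blow up first. We give a blowup of a minimal filling the type of that filling, and we write $I(\D)$ for the set of inner triangles of $\D$.

\begin{Thm}\label{thm: stable}
For distinct vertices $\D,\D'$ of $\G^{p,q}_k(\e)$ the following are equivalent.
\begin{enumerate}
\item Some filling of type $\D$, not necessarily minimal, has a symplectic rational blowdown of type $\D'$.
\item $I(\D)\subset I(\D')$, and all triangles of $I(\D')\setminus I(\D)$ lie over the same run.
\end{enumerate}
In this case the plumbing graph can be taken linear, and the result can be taken to be a one-point blowup of a minimal filling.
\end{Thm}

\begin{Cor}\label{cor: one}
Let $W$ be a minimal symplectic filling of $(L(p,q),\xi_{can})$ other than the minimal resolution. Up to deformation equivalence, the one-point blowup of $W$ is obtained from a blowup of the minimal resolution by a single symplectic rational blowdown along a linear plumbing graph.
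\end{Cor}

\begin{Rem}
It was known that $W$ is obtained from a blowup of the minimal resolution by rationally blowing down a collection of linear plumbings \cite{ppsu}. Corollary~\ref{cor: one} uses only one. The resulting embeddings of rational homology balls are related to those of Khodorovskiy \cite{kh} and Park--Park--Shin \cite{pps}, where the case of $L(4,1)$ appears as a smooth embedding. For virtually overtwisted $\xi_\e$ we identify fillings only up to diffeomorphism, as in \cite{er}.
\end{Rem}

Our tools are Wendl's theorem on planar open books \cite{w} and the homological computations of Ghiggini, Golla and Plamenevskaya \cite{ggp}. In the canonical case, the correspondence between homological data and triangulations is due to de Jong and van Straten \cite{dv} and Lisca \cite{l}; see also \cite{npp}. Edges are realized by the lantern substitutions of \cite{bo1,bo2}. The key new point is that each inner triangle gives a homology class orthogonal to \emph{every} symplectic sphere in the filling, so that it survives every symplectic rational blowdown.

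\section{Inner triangles and directed paths}\label{sec: tri}

We put $V_0=V_\star$. The tuple $\bn=(n_1,\ldots,n_k)$ of a triangulation counts the triangles at $V_1,\ldots,V_k$, and it determines the triangulation. These tuples form the set $\mathcal Z_k$, and $\mathcal Z_k(\frac p{p-q})$ consists of those with $\bn\leq \bb=(b_1,\ldots,b_k)$ entrywise. The triangulation without inner triangles has tuple $\bu_k=(1,2,\ldots,2,1)$.

The graph $\G_k$ of \cite{bo2} has all triangulations as vertices, with a directed edge for each flip of a diagonal ending at $V_\star$. The vertices of $\G^{p,q}_k$ are the $\D(\bn)$ with $\bn\leq\bb$, and its root is $\D(\bu_k)$. By definition \cite[Section 5]{bo2}, it has an edge from $\D$ to $\D'\neq\D$ when $\G_k$ contains exactly one directed path from $\D$ to $\D'$.

\begin{Def}
We write $(i,t,j)$, with $i<t<j$, for the triangle $V_iV_tV_j$, and call $t$ its \emph{middle vertex}. An inner triangle $(i,t,j)$ has \emph{span} $[i,j]$. We order $I(\D)$ by inclusion of spans. A triangle $(0,i,j)$ of $\D$ is called \emph{distinguished}, and $[i,j]$ is called a \emph{base} of $\D$.
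\end{Def}

The bases tile $[1,k]$. Each $t$ with $1\leq t\leq k-1$ is the middle vertex of exactly one triangle, and this triangle is inner exactly when $t$ is not an endpoint of a base. Two spans are nested or have disjoint interiors, so the elements of $I(\D)$ above a given one are totally ordered. The minimal elements of $I(\D(\bn))$ are the triangles $(t-1,t,t+1)$ with $1<t<k$ and $n_t=1$, so there are $\dpt(\bn)$ of them.

\begin{Lem}\label{lem: edge}
Let $\D\neq\D'$ be vertices of $\G^{p,q}_k$. There is an edge from $\D$ to $\D'$ if and only if $I(\D)\subset I(\D')$ and $J=I(\D')\setminus I(\D)$ is totally ordered. The last condition holds if and only if $J$ has exactly one minimal element.
\end{Lem}

\begin{proof}
A flip replaces $(0,i,t)$ and $(0,t,j)$ by $(0,i,j)$ and $(i,t,j)$. Thus it adds one inner triangle, and it adds $\be_i-\be_t+\be_j$ to the tuple, where the $\be_i$ are the standard basis vectors.

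Suppose $I(\D)\subset I(\D')$. Then $I(\D)$ is downward closed in $I(\D')$, because an inner triangle $(i,t,j)$ and those below it fill the polygon $V_i\cdots V_j$. Conversely, removing a downward closed subset of $I(\D')$ leaves a convex polygon containing $V_\star$, so this subset is $I(\D'')$ for a unique $\D''$. Enlarging such a subset by one element is a flip. Hence the paths from $\D$ to $\D'$ in $\G_k$ correspond to the linear extensions of $J$, and there is exactly one when $J$ is totally ordered. The last assertion holds because the elements above a given one are totally ordered.
\end{proof}

It follows that a directed path of $\G^{p,q}_k$ which ends in $\G^{p,q}_k(\e)$ lies entirely in $\G^{p,q}_k(\e)$. The next lemma is proved in \cite[Section 7]{bo2} when $\D$ is the root, and we follow the same idea.

\begin{Lem}\label{lem: dist}
Let $\D,\D'$ be vertices of $\G^{p,q}_k$ with $I(\D)\subset I(\D')$. The directed distance from $\D$ to $\D'$ equals the number $d$ of minimal elements of $J=I(\D')\setminus I(\D)$.
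\end{Lem}

\begin{proof}
By Lemma~\ref{lem: edge}, a path divides $J$ into totally ordered sets, so it has at least $d$ edges. We construct a path with $d$ edges by induction. Choose a minimal $\tau\in J$, and let $J_1$ consist of the elements of $J$ for which $\tau$ is the only minimal element below or equal to them. Then $J_1$ is totally ordered and downward closed in $J$, and $J\setminus J_1$ has $d-1$ minimal elements. Define $\D''$ by $I(\D'')=I(\D)\cup J_1$, and let $\bn,\bn',\bn''$ be the three tuples. It suffices to show that $\bn''\leq\bb$.

Let $[i,j]$ be the span of the largest element of $J_1$. We have $n''_t=n_t$ for $t\notin[i,j]$, and $n''_t=n'_t$ for $i<t<j$. The vertex $V_i$ lies in at most two distinguished triangles of $\D''$, and in only one if $i=1$. So $n''_i>n'_i$ is possible only if $i>1$ and $\D'$ contains the triangle $(i',i,j)$, where $[i',i]$ is a base of $\D''$. This triangle would belong to $J\setminus J_1$ and lie above $\tau$, while all smaller elements of $J$ would belong to $J_1$. That contradicts the definition of $J_1$. Hence $n''_i\leq n'_i$, and symmetrically $n''_j\leq n'_j$.
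\end{proof}

\begin{Def}\label{def: local}
Let $\D=\D(\bn)$ and $\D'=\D(\bn')$ be vertices of $\G^{p,q}_k$ with $I(\D)\subsetneq I(\D')$. Let $[i,j]$ be the smallest interval containing the spans of all elements of $J=I(\D')\setminus I(\D)$. List the endpoints of bases of $\D$ which lie in $[i,j]$ as $\sigma_1,\ldots,\sigma_\kappa$, in increasing order if $\e_j=+$ and in decreasing order otherwise.

The two triangulations agree outside the polygon $V_\star V_{\sigma_1}\cdots V_{\sigma_\kappa}$. On this polygon $\D$ has tuple $\bu_\kappa$, and $\D'$ has some tuple $\bar\bn\in\mathcal Z_\kappa$. Note that $\bar n_1,\bar n_\kappa\geq2$, and that the entries $1$ of $\bar\bn$ correspond to the minimal elements of $J$. We set
$$\bar b_s=\max(\bar n_s,2),\qquad (\mu_1,\ldots,\mu_\kappa)=\bar\bb-\bu_\kappa .$$
Finally, let $1=t_0\leq t_1\leq\cdots\leq t_\rho=\kappa$ be the list in which each $s$ occurs $\mu_s$ times, and set $\bar a_\ell=2+t_\ell-t_{\ell-1}$.
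\end{Def}

By Riemenschneider's point rule \cite{r}, if $[\bar a_1,\ldots,\bar a_\rho]=\bar p/\bar q$, then $[\bar b_1,\ldots,\bar b_\kappa]=\bar p/(\bar p-\bar q)$. Writing $\mm=\bb-\bn$ and $\mm'=\bb-\bn'$, we have
\begin{equation}\label{eq: m}
m'_{\sigma_s}=m_{\sigma_s}-\mu_s+(\bar b_s-\bar n_s),\qquad 0\leq\mu_s\leq m_{\sigma_s},
\end{equation}
and $m'_t=m_t$ for all other $t$. For the last inequality, note that $\mu_s=0$ if $\bar n_s=1$, and $\mu_s=m_{\sigma_s}-m'_{\sigma_s}$ otherwise.

\section{Planar open books and the type of a filling}\label{sec: type}

Let $D_k$ be the annulus $S^1\times[-1,1]$ with $k-1$ holes, labelled $2,\ldots,k$ in order along the core circle. We view it as a disk with $k$ holes, the first of which is bounded by $S^1\times\{-1\}$. Let $h_1,\ldots,h_k$ be the corresponding basis of $H_1(D_k)=\Z^k$. The \emph{vector} of a simple closed curve is the sum of the $h_j$ over the holes it encloses. Let $\g_i$ be a graph over $S^1$ which passes above or below each hole so as to have vector
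$$x_i=h_1+\sum_{2\leq j\leq i,\ \e_j=+}h_j+\sum_{j>i,\ \e_j=-}h_j .$$
Then $x_j-x_{j-1}=\e_jh_j$, and $x_1,\ldots,x_k$ is another basis of $\Z^k$. For $i<j$, let $\delta_{i,j}=\delta_{j,i}$ bound a neighborhood of the holes $i+1,\ldots,j$ and the arcs of the core between them. Writing $D(\cdot)$ for a positive Dehn twist, set
\begin{equation}\label{eq: phi}
\phi_\e=D(\g_1)^{b_1-1}D(\delta_{1,2})D(\g_2)^{b_2-2}\cdots D(\g_{k-1})^{b_{k-1}-2}D(\delta_{k-1,k})D(\g_k)^{b_k-1}.
\end{equation}
Let $\xi_\e$ be the contact structure supported by $(D_k,\phi_\e)$, and let $X_\e$ be the Lefschetz fibration given by \eqref{eq: phi}.

These are the usual planar open books of tight lens spaces \cite{sch}. We recall the reason. The twists along $\g_1$ and the $\delta_{j-1,j}$, taken once each, give an open book for the tight $S^3$. In it $\g_1$ is the standard Legendrian unknot, and $\g_j$ is a stabilization of $\g_{j-1}$ of sign $\e_j$. By the point rule there are $r$ remaining twists. The $\ell$th is along a push-off of the preceding $\g$-curve, stabilized $a_\ell-2$ times. This is the rolled-up Legendrian surgery diagram of $L(p,q)$, and sliding each component over its predecessor gives the linear chain with framings $-a_1,\ldots,-a_r$. This identifies $X_\e$ with the linear plumbing. By \cite{gi,h}, every tight contact structure on $L(p,q)$ is some $\xi_\e$. For $\e=(+,\ldots,+)$ we get the open book of $\xi_{can}$ used in \cite{bo1,bo2}.

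A filling $W$ of $(L(p,q),\xi_\e)$ always comes with an identification of its boundary. It is a symplectic blowup of a minimal filling $W_0$. By Wendl's theorem \cite[Theorem 1]{w}, $W_0$ is deformation equivalent to a Lefschetz fibration which induces the open book $(D_k,\phi_\e)$ and whose vanishing cycles have nonzero vectors.

Attach $2$-handles with the page framing along the $k$ binding components which bound the holes. This turns $W_0$ into a Lefschetz fibration with disk fibres, that is, a blowup of $D^4$. Let $K$ be the union of these handles and a $4$-handle, and put $M=W\cup K$. Then $H_2(M)$ has an orthogonal basis of classes of square $-1$. It consists of the sphere components of the singular fibres and the exceptional spheres of $W$. We call these the \emph{basis classes} of $W$, and we call the exceptional spheres of $W$ \emph{null classes}.

The cocores of the $2$-handles are sections. Capped off in the $4$-handle, they give a basis $C_1,\ldots,C_k$ of $H_2(K)$. Define
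$$v\colon H_2(M)\to H^2(K)=\Z^k,\qquad v(y)=\sum_j (y\cdot C_j)\,h_j .$$
Then $H_2(W)=\ker v$. The map $v$ vanishes on null classes, and sends every other basis class to the vector of its vanishing cycle. By \cite[Section 2]{ggp} and the blowup formula,
\begin{equation}\label{eq: c1}
\Big\langle c_1(W),\sum_E z_EE\Big\rangle=\sum_E z_E \qquad\text{for }\ \sum_E z_EE\in H_2(W),
\end{equation}
where $E$ runs over the basis classes.

The $(i,j)$ entry of $\sum_E v(E)\otimes v(E)$ is $-C_i\cdot C_j$, which does not depend on $W$. Computing it for $X_\e$ gives
\begin{equation}\label{eq: gram}
\sum_E v(E)\otimes v(E)=\sum_{i,j}Q_{ij}\,x_i\otimes x_j ,
\end{equation}
where $Q$ is the tridiagonal matrix with diagonal $\bb$ and adjacent entries $-1$.

For $\xi_{can}$ the following description is essentially contained in \cite{dv,l,npp}. We give a proof which covers all signs.

\begin{Prop}\label{prop: type}
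For each filling $W$ of $(L(p,q),\xi_\e)$ there is a unique vertex $\D=\D(\bn)$ of $\G^{p,q}_k(\e)$ such that the non-null basis classes of $W$ are the following:
\begin{enumerate}
\item $b_t-n_t$ \emph{vertex classes} with vector $x_t$, for each $t$;
\item one \emph{inner class} with vector $x_i-x_t+x_j$, for each inner triangle $(i,t,j)$ of $\D$;
\item one \emph{distinguished class} with vector $h_{i+1}+\cdots+h_j=\pm(x_j-x_i)$, for each base $[i,j]$ of $\D$.
\end{enumerate}
\end{Prop}

\begin{proof}
All sums below run over the non-null basis classes. Their vectors $v=\sum v_jh_j$ have entries in $\{0,1\}$. By \eqref{eq: gram}, the sum of any quadratic form in $v$ is the same for $W$ as for $X_\e$.

Let $\e_i=+$ and $\e_j=-$. Consider the form $v_iv_j$ if $j<i$, and the form $(v_1-v_i)(v_1-v_j)$ if $i<j$. It is nonnegative on $\{0,1\}^k$ and vanishes on all vectors of $X_\e$, so it vanishes on all vectors of $W$. Hence a vector with $v_1=0$ involves holes of one sign only.

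Put $\tilde v=-v$ if $v_1=0$ and that sign is negative, and $\tilde v=v$ in all other cases. Write $\tilde v=\sum_{i\geq1} c_ix_i$ and $T_s=\sum_{i\geq s}c_i$. Then $T_1=\tilde v_1$. For $s\geq 2$, we have $T_s=\tilde v_s$ if $\e_s=+$, and $T_s=\tilde v_1-\tilde v_s$ if $\e_s=-$. Thus $T_s\in\{0,1\}$ for all $s$. If we set $c_0=1-T_1$, the nonzero entries of $(c_0,\ldots,c_k)$ are therefore $1,-1,1,\ldots,-1,1$, in this order.

Since $T_s=T_s^2$, the following sums can be computed on $X_\e$:
\begin{enumerate}
\item[(a)] $\sum c_t(c_t-1)/2=1$ for $1\leq t\leq k-1$, so exactly one class has $c_t=-1$;
\item[(b)] $\sum c_ic_{i+1}=-1$ for $0\leq i<k$, and $\sum c_ic_j=0$ if $j\geq i+2$ and $(i,j)\neq(0,k)$.
\end{enumerate}
If one class had $c_t=c_{t'}=-1$ with $t<t'$, then (a) would give $\sum c_tc_{t'}\geq1$, contrary to (b). So each $(c_0,\ldots,c_k)$ either has a single nonzero entry, or has entries $1,-1,1$ at the vertices of a triangle $(i,t,j)$. Only the triangles contribute to (a) and (b).

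We show by induction on $k\geq 2$ that triangles satisfying (a) and (b) form a triangulation. The case $k=2$ is clear, so let $k\geq3$. By (a) there are $k-1$ triangles. By (b), each of the $k$ pairs $\{i,i+1\}$ consists of the middle vertex and another vertex of some triangle. Hence some triangle has the form $(t-1,t,t+1)$.

Suppose there were a triangle $(t,t',s)$. Then $\sum c_tT_s=0$ by (b). But $(t,t',s)$ contributes $1$ to this sum, $(t-1,t,t+1)$ contributes $0$, and all other terms are nonnegative. So $t$ is the first vertex of no triangle, and by symmetry it is the last vertex of none. Deleting the triangle $(t-1,t,t+1)$ and the index $t$ preserves (a) and (b), which completes the induction.

Let $\D(\bn)$ be this triangulation. Since $\sum c_t^2=b_t$, the vector $x_t$ occurs $b_t-n_t$ times. This proves uniqueness and shows that $\bn\leq\bb$. A triangle $(0,i,j)$ has $v_1=0$ and $\tilde v=x_j-x_i=\sum_{i<s\leq j}\e_sh_s$, so $[i,j]$ lies in a run. Every span is contained in a base, so $\D(\bn)$ belongs to $\G^{p,q}_k(\e)$.
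\end{proof}

\begin{Def}
The vertex $\D$ of Proposition~\ref{prop: type} is the \emph{type} of $W$.
\end{Def}

Up to sign, the basis classes are all the classes of square $-1$ in $H_2(M)$. So the type does not depend on the choices made, and it is unchanged by blowups. The proof of the next lemma adapts Lisca's use of Bonahon's theorem in \cite{l}.

\begin{Lem}\label{lem: inv}
Let $W$ and $W'$ be diffeomorphic fillings of $\xi_\e$ and $\xi_{\e'}$, with types $\D(\bn)$ and $\D(\bn')$. Then either $\bn'=\bn$, or $q^2\equiv1\pmod p$ and $\bn'$ is the reverse of $\bn$.
\end{Lem}

\begin{proof}
Write $L=L(p,q)$, and use the coordinates $x_i$ on $H^2(K)$. By \eqref{eq: gram}, the rational intersection form on $H^2(K)$ is $-Q^{-1}$, and $H^2(L)=\Z^k/Q\Z^k$ is generated by $x_1$. Since $H^1(L)=0$, we have an identification of lattices
$$H^2(M)=\{(y,z)\in H^2(W)\oplus H^2(K) \mid y|_L=z|_L\},$$
under which $v$ is the second projection.

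Let $E_0,\ldots,E_r$ be the vertex classes of $X_\e$, in the order of \eqref{eq: phi}. By the handle slides above, the $\ell$th sphere of the plumbing is $\pm(E_\ell-E_{\ell-1})$ plus a combination of distinguished classes. Thus $E_0$, whose vector is $x_1$, pairs to $\pm1$ with the first sphere and to $0$ with the others. So up to sign, the restriction map $\Z^k\to H^2(L)$ does not depend on $\e$.

By \cite{bon}, a diffeomorphism of $L$ acts on $H^2(L)$ by $\pm1$, or possibly by $\pm q$ if $q^2\equiv1\pmod p$. In the latter case $\bb$ is a palindrome, and the reversal $x_i\mapsto x_{k+1-i}$ preserves $Q$ and acts on $\Z^k/Q\Z^k$ by $-q$. Hence a diffeomorphism $W\to W'$ induces an isometry $H^2(M')\to H^2(M)$ whose second component is, up to sign, the identity or this reversal. The lemma follows, because $b_t-n_t$ is the number of classes of square $-1$ with vector $x_t$.
\end{proof}

\section{Symplectic spheres and surviving triangles}\label{sec: spheres}

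A \emph{configuration} in a filling $W$ is a finite set of embedded symplectic spheres in its interior, meeting positively and transversely, whose union is connected. A \emph{symplectic rational blowdown} replaces a convex regular neighborhood $Z$ of a configuration by a rational homology ball which symplectically fills $\partial Z$. The result is a filling of the same contact manifold. By Symington \cite{sy}, this operation exists for a linear chain whose weights are the negatives of the entries of the expansion of $\bar p^2/(\bar p\bar q-1)$, for any coprime $\bar p>\bar q\geq1$.

In this section $W$ is a filling of type $\D$, not necessarily minimal.

\begin{Lem}\label{lem: sphere}
The class of a symplectic sphere $S$ in $W$ has the form $E-\sum_{F\in\mathcal N}F$, where $E$ is a basis class, called the \emph{head}, and $\mathcal N$ is a set of other basis classes, called the \emph{tail}. If $E$ is null, so is every class in $\mathcal N$. Otherwise $E$ is a vertex class, and $\mathcal N$ contains exactly one vertex class $E^-$ and no inner class.
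\end{Lem}

\begin{proof}
We start with the adjunction formula, as in \cite{l,ggp}. If $[S]=\sum z_EE$, then \eqref{eq: c1} gives $\sum z_E(z_E+1)=2$. So one coefficient is $1$ or $-2$, and the others are $0$ or $-1$. If no coefficient were positive, then $v([S])=0$ would force all classes occurring in $[S]$ to be null, and $S$ would have negative area. This proves the first assertion, and $v(E)=\sum_{F\in\mathcal N}v(F)$ proves the second.

Suppose $E$ is not null. The $h_1$-coordinate of a vector is $1$ for vertex and inner classes, and $0$ for the others. The vectors of the distinguished classes have disjoint supports, so none is a sum of others. Hence $v(E)$ has $h_1$-coordinate $1$, and exactly one $E^-\in\mathcal N$ has the same property.

The difference $v(E)-v(E^-)$ is a sum of vectors of distinguished classes. It therefore involves only those $x_s$ for which $s$ is an endpoint of a base. If $E$ or $E^-$ were the class of an inner triangle $(i,t,j)$, then both vectors would have $x_t$-coordinate $-1$. This is impossible, since only one basis class has this property.
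\end{proof}

We call $S$ \emph{essential} if its head is not null. The identity $x_s-x_{s-1}=\e_sh_s$ has the following consequence.

\begin{enumerate}
\item[$(*)$] If $x_j-x_i$ is a nonempty sum of vectors of distinguished classes, then the corresponding bases tile the interval between $i$ and $j$ without repetition, and this interval lies in a run.
\end{enumerate}

\begin{Lem}\label{lem: config}
Consider a configuration of $\rho$ spheres in $W$.
\begin{enumerate}
\item The bases of all distinguished classes occurring in these spheres lie in a single run.
\item If $W$ is minimal, the configuration is a linear chain $S_1,\ldots,S_\rho$. There are distinct vertex classes $E_0,\ldots,E_\rho$ with vectors $x_{j_0},\ldots,x_{j_\rho}$, where the sequence $j_\ell$ is monotone, such that $[S_\ell]$ is $E_\ell-E_{\ell-1}$ minus the distinguished classes with bases between $j_{\ell-1}$ and $j_\ell$.
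\end{enumerate}
\end{Lem}

\begin{proof}
Write $S\to S'$ if the head of $S'$ lies in the tail of $S$. Two spheres with the same head would intersect negatively, so the heads are distinct. For $S\neq S'$ with tails $\mathcal N,\mathcal N'$, we then have
$$0\leq S\cdot S'=\#\{\text{arrows between $S$ and $S'$}\}-|\mathcal N\cap\mathcal N'| .$$
Thus two spheres are joined by an arrow if they intersect, and also if their tails meet.

We claim that any two essential spheres $S,S'$ are joined, in one direction or the other, by a directed path of essential spheres. Take a shortest path of arrows between them, ignoring directions. It contains no pattern $A\to B\leftarrow C$, since $A$ and $C$ would then be joined by an arrow. So it has the form
$$S\leftarrow\cdots\leftarrow S^0\to\cdots\to S'.$$
By Lemma~\ref{lem: sphere}, a sphere pointing to an essential sphere is essential, and no sphere points to two essential spheres. Hence $S^0$ is an end of the path, which proves the claim.

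Sum the classes along such a directed path and apply $v$. The intermediate vertex classes cancel, so the vectors of the distinguished classes along the path add up to some $x_j-x_i$. By $(*)$, their bases lie in one run. This proves (1).

If $W$ is minimal, all spheres are essential. Along a directed cycle, the vectors of the distinguished classes would add up to zero, so none would occur. The classes of the spheres in the cycle would then add up to zero, contradicting positivity of area. Hence the arrows form a single path $S_\rho\to\cdots\to S_1$. Let $E_\ell$ be the head of $S_\ell$, and let $E_0$ be the vertex class in the tail of $S_1$. These classes are distinct because there is no cycle.

Applying $(*)$ to each sphere gives the formula for $[S_\ell]$. Applying it to the whole path shows that no base is used twice, so $j_\ell$ is monotone. It follows that $S_\ell\cdot S_{\ell+1}=1$ and that all other pairs are disjoint.
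\end{proof}

\begin{Prop}\label{prop: survive}
Let $W'$, of type $\D'$, be a symplectic rational blowdown of $W$. The non-null basis classes of $W$ which occur in none of the spheres give rise to distinct basis classes of $W'$ with the same vectors. Moreover, $I(\D)\subset I(\D')$, and all triangles of $I(\D')\setminus I(\D)$ lie over the same run.
\end{Prop}

\begin{proof}
Let $Z$ be the neighborhood which is removed, and let $M^\circ$ be the closure of $M\setminus Z$. The sequence
$$H_2(M^\circ)\to H_2(M)\to H_2(Z,\partial Z)=\operatorname{Hom}(H_2(Z),\Z)$$
is exact. So a basis class orthogonal to all the spheres is represented in $M^\circ$, which contains $K$ and is also a subset of $M'=W'\cup K$. In $M'$ it has square $-1$ and the same nonzero vector, so it is a basis class. Orthogonal classes remain orthogonal, hence distinct.

The vector of a triangle class determines the triangle. By Lemmas~\ref{lem: sphere} and~\ref{lem: config}(1), every triangle of $\D$ is therefore a triangle of $\D'$, except possibly for some distinguished triangles with bases in one run. The remaining triangles of $\D'$ lie in the union of these exceptions. In particular, the new inner triangles lie over that run.
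\end{proof}

\section{Rational blowdowns and the edges of the graph}\label{sec: main}

To realize edges we use the theorem of Gay and Mark \cite{gm}, in the same way as \cite{bo1,bo2}. Suppose that a positive factorization has a subword $w$ consisting of twists along disjoint curves in a subsurface $\Sigma$, including all components of $\partial\Sigma$. Put the corresponding critical points in one fibre, and suppose that the closed components of this fibre form a linear chain of spheres. Then, up to deformation, this chain is symplectic and has a convex neighborhood whose boundary is supported by $(\Sigma,w)$. Substituting another positive factorization $w'$ in $\Sigma$ for $w$ replaces this neighborhood symplectically by the Lefschetz fibration of $w'$.

\begin{Def}
Let $1=i_0<\cdots<i_g=k$ be the endpoints of the bases of $\D(\bn)$, and let $\mm=\bb-\bn$. A minimal filling of type $\D(\bn)$ is \emph{standard} if, up to deformation, it is given by a positive factorization of $\phi_\e$ which contains
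\begin{equation}\label{eq: std}
D(\g_{i_0})^{m_{i_0}}D(\delta_{i_0,i_1})D(\g_{i_1})^{m_{i_1}}\cdots D(\delta_{i_{g-1},i_g})D(\g_{i_g})^{m_{i_g}}
\end{equation}
as a subsequence.
\end{Def}

Thus $X_\e$ is standard. By Hurwitz moves which change only the other factors, we may always make \eqref{eq: std} a consecutive subword.

\begin{Lem}\label{lem: chain}
Let $W$ be standard of type $\D$, and let $\D'\neq\D$ satisfy condition (2) of Theorem~\ref{thm: stable}. In the notation of Definition~\ref{def: local}, $W$ contains, after deformation, a linear chain of symplectic spheres with classes
$$A_\ell=E_\ell-E_{\ell-1}-\sum_{t_{\ell-1}<s\leq t_\ell}F_s\qquad(1\leq\ell\leq\rho).$$
Here the $E_\ell$ are distinct vertex classes with $v(E_\ell)=x_{\sigma_{t_\ell}}$, and $F_s$ is the distinguished class with $v(F_s)=x_{\sigma_s}-x_{\sigma_{s-1}}$.

If there is an edge from $\D$ to $\D'$, then this chain has a symplectic rational blowdown which is standard of type $\D'$.
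\end{Lem}

\begin{proof}
The interval $[i,j]$ of Definition~\ref{def: local} lies in a run, so the curves $\g_{\sigma_s}$ and $\delta_{\sigma_{s-1},\sigma_s}$ can be drawn disjointly. They lie in the surface $\Sigma$ bounded by $\g_i$, $\g_j$ and these $\delta$-curves, which is a disk with $\kappa$ holes. By \eqref{eq: m}, we can collect from \eqref{eq: std} the subword
$$w=\prod_{s=1}^{\kappa}D(\g_{\sigma_s})^{\mu_s}\prod_{s=2}^{\kappa}D(\delta_{\sigma_{s-1},\sigma_s}),$$
leaving $D(\g_i)^{m'_i}$ on its left and $D(\g_j)^{m'_j}$ on its right. The closed components of the corresponding singular fibre come from the regions between consecutive $\g$-curves of $w$. Their classes are the $A_\ell$.

Now suppose there is an edge, so that $J=\{\tau_1<\cdots<\tau_{\kappa-2}\}$. For $\tau=(a,t,c)\in J$, put $g_\tau=D(\g_a)D(\g_t)^{-1}D(\g_c)$. The lantern relation on the sphere bounded by $\g_a,\g_c,\delta_{a,t},\delta_{t,c}$ reads
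\begin{equation}\label{eq: lantern}
g_\tau\, D(\delta_{a,t})D(\delta_{t,c})=D(\delta_{a,c})D(\beta_\tau),
\end{equation}
for a curve $\beta_\tau\subset\Sigma$ with vector $x_a-x_t+x_c$. Let $t_*$ be the middle vertex of $\tau_1$. Since the flip creating $\tau$ adds $\be_a-\be_t+\be_c$ to the tuple, we have
$$w=D(\g_{t_*})\prod_{\tau\in J}g_\tau\prod_{s=2}^\kappa D(\delta_{\sigma_{s-1},\sigma_s}),$$
where all factors commute. The span of $\tau_1$ is the union of two bases of $\D$. The span of $\tau_{\ell+1}$ is the union of the span of $\tau_\ell$ and one more base. Applying \eqref{eq: lantern} to $\tau_1,\tau_2,\ldots$ in turn, with the unused factors kept on the left, transforms $w$ into
$$w'=D(\g_{t_*})\,D(\delta_{i,j})\,D(\beta_{\tau_{\kappa-2}})\cdots D(\beta_{\tau_1}).$$

The Lefschetz fibration $(\Sigma,w')$ has $\kappa$ one-handles and $\kappa$ two-handles, and its boundary is a lens space. Hence it is a rational homology ball, and the substitution is a symplectic rational blowdown. The new factorization has $m'_t$ curves with vector $x_t$ for every $t$, so it has type $\D'$. It contains the word \eqref{eq: std} of $\D'$ as a subsequence.
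\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
(1) By \cite{l} and \cite[Theorem 1.1]{er}, $W$ is diffeomorphic to some $W_{p,q}(\bn')$. As a filling of $\xi_{can}$, the latter is given by the factorization obtained from \eqref{eq: phi} by one lantern substitution for each flip leading to $\D(\bn')$ \cite[Section 6]{bo2}. This factorization has $b_t-n'_t$ curves with vector $x_t$, so its type is $\D(\bn')$. By Lemma~\ref{lem: inv}, either $\bn'=\bn$, or $q^2\equiv1\pmod p$ and $\bn'$ is the reverse of $\bn$. In both cases $W_{p,q}(\bn')$ is diffeomorphic to $W_{p,q}(\bn)$.

(2) Let $\D=\D(\bn)$ and $\D'=\D(\bn')$ be the types of $W$ and $W'$, and let $\rho$ be the number of spheres blown down. Then $b_2(W')=b_2(W)-\rho$. Any filling $Y$ has $b_2(Y)+k$ basis classes, of which $k-1$ belong to triangles. So it has $b_2(Y)+1$ classes which are vertex or null classes.

In particular, $W$ has $b_2(W)+1$ vertex classes and $W'$ has fewer, so $\D'\neq\D$. By Lemma~\ref{lem: config}(2), the configuration is linear and involves exactly $\rho+1$ vertex classes. The other $b_2(W')$ vertex classes survive by Proposition~\ref{prop: survive}. Therefore $W'$ has \emph{exactly one} vertex or null class besides the survivors.

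By Proposition~\ref{prop: survive} we have $I(\D)\subsetneq I(\D')$. Let $(a,t,c)$ be a minimal element of $J=I(\D')\setminus I(\D)$. Then $[a,t]$ and $[t,c]$ are bases of $\D$, so $n'_t=n_t-1$. Thus $W'$ has more classes with vector $x_t$ than $W$, and the additional class must have vector $x_t$. Different triangles have different middle vertices, so $J$ has only one minimal element. By Lemma~\ref{lem: edge} there is an edge from $\D$ to $\D'$. Moreover $W'$ has no null class, so it is minimal.

The vectors of the vertex classes involved in the configuration now have multiplicities $\bn'-\bn+\be_t$. These are the numbers $\mu_s$ of Definition~\ref{def: local}. By Lemma~\ref{lem: config}(2), the weights of the chain, read from one of its ends, are $-\bar a_1,\ldots,-\bar a_\rho$.

(3) The first assertion follows from Lemma~\ref{lem: dist}. The second follows by applying Lemma~\ref{lem: chain} repeatedly, starting from $X_\e$.
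\end{proof}

\section{The depth formula}

\begin{proof}[Proof of Theorem~\ref{thm: depth}]
Reversing a tuple does not change $\dpt$. By Lemma~\ref{lem: inv}, the value of $\dpt$ on the type of a filling therefore depends only on its diffeomorphism class. Since $W_{p,q}(\bn)$ has type $\D(\bn)$, we may assume that the given filling $W$ has type $\D(\bn)$.

By Lemma~\ref{lem: dist}, there is a path of length $\dpt(\bn)$ from the root to $\D(\bn)$. By Theorem~\ref{thm: main}(3) and (1), it is realized by rational blowdowns ending with a filling diffeomorphic to $W$.

Conversely, consider any sequence of symplectic rational blowdowns starting from $X_\e$. By Theorem~\ref{thm: main}(2) and Lemma~\ref{lem: edge}, all fillings in the sequence are minimal, and each step adds a totally ordered set of inner triangles. Such a set contains at most one minimal element of the new set of inner triangles. Hence each step increases $\dpt$ by at most one. Since $\dpt(\bu_k)=0$, at least $\dpt(\bn)$ steps are needed.
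\end{proof}

\section{Rational blowdowns after blowing up}

\begin{proof}[Proof of Theorem~\ref{thm: stable}]
Proposition~\ref{prop: survive} shows that (1) implies (2). Assume (2), and use the notation of Definition~\ref{def: local}. By Lemmas~\ref{lem: dist} and~\ref{lem: chain}, there is a standard filling $W$ of type $\D$ containing the chain $A_1,\ldots,A_\rho$.

\smallskip
\emph{Step 1: the rational blowdown.} The tuple $\bar\bn$ can be reduced to $(0)$ by successively blowing down entries equal to $1$, never using the last entry. Indeed, a triangulated polygon with at least four vertices has two nonadjacent vertices which each lie in a single triangle, and one of them is neither $V_\star$ nor the last vertex.

We reverse this sequence by symplectic blowups, starting at a generic point of the sphere $A_\rho$. The result is a linear chain whose weights are the negatives of
$$\bar a_1,\ldots,\bar a_{\rho-1},\ \bar a_\rho+\bar n_\kappa,\ \bar n_{\kappa-1},\ldots,\bar n_1 .$$
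Let $d$ be the number of indices $s$ with $\bar n_s=1$. For each of them, blow up a generic point of the corresponding sphere, and call the exceptional class $G_s$. This replaces $\bar\bn$ by $\bar\bb$ in the weights. For dual expansions one has the well-known identity
$$[\bar a_1,\ldots,\bar a_{\rho-1},\bar a_\rho+\bar b_\kappa,\bar b_{\kappa-1},\ldots,\bar b_1]=\frac{\bar p^2}{\bar p\bar q-1}.$$
So we can symplectically replace a neighborhood $Z$ of the chain by a rational homology ball $B$. Call the result $W'$.

\smallskip
\emph{Step 2: a computation in the lattice.} Let $M$ be the union of the blown up filling and $K$, and let $\langle\, ,\rangle$ be the negative of its intersection form. The spheres in $Z$ have classes
$$A_1,\ldots,A_{\rho-1},\ A_\rho+R_\kappa,\ R_{\kappa-1},\ldots,R_1,$$
where the $R_s$ are combinations of the new exceptional classes. The Gram matrix of the $R_s$ is the tridiagonal matrix $\bar Q$ with diagonal $\bar\bb$ and adjacent entries $-1$.

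Let $U_A$ and $U_R$ be the rational spans of the $A_\ell$ and of the $R_s$. They are orthogonal. Let $A^*\in U_A$ and $R^*\in U_R$ be the members of the dual bases which correspond to $A_\rho$ and $R_\kappa$. Then $H_2(Z;\mathbb Q)$ is the hyperplane in $U_A\oplus U_R$ orthogonal to $A^*-R^*$.

Let $\Lambda$ be the rational span of the $E_\ell$ and the $F_s$. The map $v$ sends $\Lambda$ onto the span of $x_{\sigma_1},\ldots,x_{\sigma_\kappa}$, with kernel $U_A$. Its matrix $N$ in these bases satisfies $NN^T=\bar Q$, by the definition of the $\mu_s$. Hence, writing $z_A$ for the orthogonal projection of $z$ to $U_A$,
\begin{equation}\label{eq: proj}
\langle z,z'\rangle=\langle z_A,z'_A\rangle+(Nz)^T\bar Q^{-1}(Nz')\qquad(z,z'\in\Lambda).
\end{equation}

Fix $s$ with $\bar n_s=1$, and put
$$z=E_0+F_2+\cdots+F_s,\qquad y=z+G_s .$$
Then $v(y)=x_{\sigma_s}$ and $\langle y,y\rangle=s+1$. Note that $(E_\rho)_A=A^*$ and $v(E_\rho)=x_{\sigma_\kappa}$. Taking $z'=z$ and $z'=E_\rho$ in \eqref{eq: proj} gives
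$$\langle z_A,z_A\rangle=s-(\bar Q^{-1})_{ss},\qquad \langle z,A^*\rangle=-(\bar Q^{-1})_{s\kappa}.$$
On the other hand, $\langle G_s,R_s\rangle=-1$, and $G_s$ is orthogonal to the other $R$-classes. So the projection of $G_s$ to $U_R$ has square $(\bar Q^{-1})_{ss}$, and $\langle G_s,R^*\rangle=-(\bar Q^{-1})_{s\kappa}$.

It follows that $\langle y,A^*-R^*\rangle=0$. Hence the projection $y_Z$ of $y$ to $H_2(Z;\mathbb Q)$ equals its projection to $U_A\oplus U_R$, and
$$\langle y_Z,y_Z\rangle=s,\qquad \langle y-y_Z,y-y_Z\rangle=1 .$$

\smallskip
\emph{Step 3: the type of $W'$.} Since $\langle y_Z,y_Z\rangle$ is an integer, the Poincar\'e dual of $y$ restricts to an element of self-linking zero in $H^2(\partial Z)\cong\Z/\bar p^2$. Such an element lies in the subgroup of order $\bar p$. This subgroup is the image of $H^2(B)$, because $B$ is a rational homology ball.

By Mayer--Vietoris, the restriction of the dual of $y$ to $M\setminus Z$ therefore extends to an integral class on $W'\cup K$. By Step 2 this class has square $-1$ and vector $x_{\sigma_s}$, so it is a vertex class of $W'$. The vertex classes of $W$ other than $E_0,\ldots,E_\rho$ survive by Proposition~\ref{prop: survive}. They are orthogonal to $y$, so they differ from the new class.

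Let $\D(\bn'')$ be the type of $W'$. By \eqref{eq: m}, we have found at least $m'_t$ classes with vector $x_t$ for every $t$, so $\bn''\leq\bn'$. Two comparable elements of $\mathcal Z_k$ are equal: an entry $1$ of the larger is also an entry $1$ of the smaller, so we can blow down both and use induction. Thus $W'$ has type $\D'$.

Finally, we made $\kappa-1+d$ blowups and removed $\rho+\kappa-1$ spheres, so $b_2(W')=b_2(W)+d-\rho$. By \eqref{eq: m}, a minimal filling of type $\D'$ has second Betti number $b_2(W)+d-(\rho+1)$. Hence $W'$ is a one-point blowup of a minimal filling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: one}]
For $\xi_{can}$ there is only one run, and the root has no inner triangles. Apply the construction above to the minimal resolution, with $\D'$ the type of the given filling. Then use Theorem~\ref{thm: main}(1) and \cite{bono}.
\end{proof}

\section{Examples}

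\begin{Ex}
Let $\frac pq=[4,2,4,\ldots,2,4]$, with $d\geq2$ entries equal to $4$. Then $k=2d+1$ and $\bb=(2,2,4,2,\ldots,4,2,2)$. The tuple $\bn=(2,1,4,1,\ldots,4,1,2)$ has $d$ interior entries equal to $1$. By Theorem~\ref{thm: depth}, $W_{p,q}(\bn)$ has depth $d$, so the depth is unbounded. The cases $d=2,3$ are treated in \cite[Section 8]{bo2}.

By Corollary~\ref{cor: one}, one rational blowdown suffices for every $d$ once blowups are allowed. For $d=2$ we have $(p,q)=(24,7)$. Six blowups of the minimal resolution produce a chain corresponding to
$$[4,2,6,2,4,2,2]=\frac{24^2}{24\cdot7-1},$$
whose rational blowdown is $W_{24,7}((2,1,4,1,2))\,\#\,\overline{\mathbb{CP}}{}^2$.
\end{Ex}

\begin{Ex}
The graph $\G^{24,7}_5$ has four vertices, whose sets of inner triangles are the subsets of $\{(1,2,3),(3,4,5)\}$. For $\e=(+,-,+,-)$ only the root belongs to $\G^{24,7}_5(\e)$, so $X_\e$ admits no symplectic rational blowdown.

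For $\e=(+,+,-,-)$ the runs are $[1,3]$ and $[3,5]$, and all four vertices remain. The two inner triangles now lie over different runs. By Theorem~\ref{thm: stable}, a filling of type $\D((2,1,4,1,2))$ requires two rational blowdowns even when blowups are allowed. So Corollary~\ref{cor: one} does not extend to all tight contact structures.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{bono} M. Bhupal and K. Ono, {\em Symplectic fillings of links of quotient surface singularities.} Nagoya Math. J. 207 (2012), 1--45.

\bibitem{bo1} M. Bhupal and B. Ozbagci, {\em Symplectic fillings of lens spaces as Lefschetz fibrations.} J. Eur. Math. Soc. 18 (2016), 1515--1535.

\bibitem{bo2} M. Bhupal and B. Ozbagci, {\em Rational blowdown graphs for symplectic fillings of lens spaces.} arXiv:2209.03193.

\bibitem{bon} F. Bonahon, {\em Diff\'eotopies des espaces lenticulaires.} Topology 22 (1983), 305--314.

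\bibitem{cl} A. Christian and Y. Li, {\em Some applications of Menke's JSJ theorem for symplectic fillings.} Trans. Amer. Math. Soc. 376 (2023).

\bibitem{dv} T. de Jong and D. van Straten, {\em Deformation theory of sandwiched singularities.} Duke Math. J. 95 (1998), 451--522.

\bibitem{er} J. B. Etnyre and A. Roy, {\em Symplectic fillings and cobordisms of lens spaces.} Trans. Amer. Math. Soc. 374 (2021); arXiv:2006.16687.

\bibitem{f} A. T. H. Fung, {\em Minimum $b_2$ of symplectic fillings of lens spaces.} arXiv:2609.01791.

\bibitem{gm} D. Gay and T. E. Mark, {\em Convex plumbings and Lefschetz fibrations.} J. Symplectic Geom. 11 (2013), 363--375.

\bibitem{ggp} P. Ghiggini, M. Golla, and O. Plamenevskaya, {\em Surface singularities and planar contact structures.} Ann. Inst. Fourier 70 (2020), 1791--1823.

\bibitem{gi} E. Giroux, {\em Structures de contact en dimension trois et bifurcations des feuilletages de surfaces.} Invent. Math. 141 (2000), 615--689.

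\bibitem{h} K. Honda, {\em On the classification of tight contact structures I.} Geom. Topol. 4 (2000), 309--368.

\bibitem{kh} T. Khodorovskiy, {\em Smooth embeddings of rational homology balls.} arXiv:1212.4391.

\bibitem{l} P. Lisca, {\em On symplectic fillings of lens spaces.} Trans. Amer. Math. Soc. 360 (2008), 765--799.

\bibitem{npp} A. N\'emethi and P. Popescu-Pampu, {\em On the Milnor fibres of cyclic quotient singularities.} Proc. Lond. Math. Soc. 101 (2010), 554--588.

\bibitem{pps} H. Park, J. Park, and D. Shin, {\em Smoothly embedded rational homology balls.} arXiv:1508.03724.

\bibitem{ppsu} H. Park, J. Park, D. Shin, and G. Urz\'ua, {\em Milnor fibers and symplectic fillings of quotient surface singularities.} Adv. Math. 329 (2018), 1156--1230.

\bibitem{r} O. Riemenschneider, {\em Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen).} Math. Ann. 209 (1974), 211--248.

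\bibitem{sch} S. Sch\"onenberger, {\em Determining symplectic fillings from planar open books.} J. Symplectic Geom. 5 (2007), 19--41.

\bibitem{s} J. Stevens, {\em On the versal deformation of cyclic quotient singularities.} Singularity theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, 1991.

\bibitem{sy} M. Symington, {\em Generalized symplectic rational blowdowns.} Algebr. Geom. Topol. 1 (2001), 503--518.

\bibitem{w} C. Wendl, {\em Strongly fillable contact manifolds and $J$-holomorphic foliations.} Duke Math. J. 151 (2010), 337--384.

\end{thebibliography}
\end{document}
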